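\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\KB}{\mathsf{KB}}
\newcommand{\Gu}{\mathsf{G}_{u}}
\newcommand{\Gc}{\mathsf{G}_{c}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\br}{br}

\title[Booleanizations with meets and infinite joins]{Booleanizations of an inverse semigroup with meets and with infinite joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Lawson's Booleanization theorem to every degree of completeness, both with and without meets.
Adjoining meets replaces Paterson's universal groupoid by a Hausdorff groupoid of cosets.
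An inverse semigroup has a universal complete Booleanization if and only if it is divided by neither the chain of rationals nor the semilattice of idempotents of the polycyclic monoid $P_{2}$.
When meets are to be preserved, the only further obstructions are the countable groups with uncountably many subgroups.
Neither criterion can be replaced by a countable list of forbidden subsemigroups.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to determine the Booleanization of an inverse semigroup for every degree of completeness, both with and without meets.
A few definitions are needed to state the answer.

Throughout, $\kappa$ is an infinite regular cardinal or the symbol $\infty$.
A set is {\em small} if it has fewer than $\kappa$ elements; when $\kappa=\infty$ every set is small.
A Boolean inverse semigroup is {\em $\kappa$-Boolean} if its small compatible subsets have joins and multiplication distributes over them.
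A {\em $\kappa$-morphism} is a homomorphism preserving these joins.
We say {\em complete} for $\infty$-Boolean and {\em morphism} for $\aleph_{0}$-morphism.
A $\kappa$-Boolean inverse semigroup is {\em concrete} if it admits an injective $\kappa$-morphism into a symmetric inverse monoid.

Let $S$ be an inverse semigroup with zero.
A {\em $\kappa$-Booleanization} of $S$ is a homomorphism $\beta\colon S\to U$, with $U$ $\kappa$-Boolean, such that each homomorphism $\theta\colon S\to T$, with $T$ $\kappa$-Boolean, equals $\gamma\beta$ for exactly one $\kappa$-morphism $\gamma$.
For a {\em $\kappa$-Booleanization with meets}, we ask that $U$ and $T$ have binary meets and that $\gamma$ preserve them; $\theta$ is still arbitrary.

Two \'etale groupoids will be used: Paterson's universal groupoid $\Gu(S)$, and the {\em coset groupoid} $\Gc(S)$ of Section~2.1.
For such a groupoid $G$, let $\KB_{\kappa}(G)$ be the $\kappa$-Boolean inverse semigroup of partial bisections generated by the compact-open ones.
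It consists of the compact-open partial bisections if $\kappa=\aleph_{0}$, of the Borel ones if $\kappa=\aleph_{1}$ and $S$ is countable, and of all of them if $\kappa=\infty$.

An inverse semigroup {\em divides} $S$ if it is a homomorphic image of an inverse subsemigroup of $S$, no condition being placed on zeros.
Regard $\mathbb{Q}$ as a semilattice under $\min$.
Let $\E(P_{2})$ be the semilattice of idempotents of the polycyclic monoid $P_{2}$; it is isomorphic to the semilattice formed by $\varnothing$ and the sets $w\{0,1\}^{\omega}$ under intersection.
Call $S$ {\em tame} if neither $\mathbb{Q}$ nor $\E(P_{2})$ divides it.
Call it {\em strongly tame} if, in addition, no countable group with uncountably many subgroups divides it.

\begin{theorem}[Booleanization in all degrees]\label{them:main}
Let $S$ be an inverse semigroup with zero.
\begin{enumerate}
\item If $\kappa\leq\aleph_{1}$, or if $S$ is tame, then the natural embedding $S\to\KB_{\kappa}(\Gu(S))$ is the $\kappa$-Booleanization of $S$.
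\item If $\aleph_{2}\leq\kappa<\infty$ and $S$ is not tame, then $S$ has a $\kappa$-Booleanization, in which it embeds, but this is not concrete.
\item If $S$ is not tame, then it has no complete Booleanization.
\end{enumerate}
The same three statements hold for Booleanizations with meets, with $\Gc(S)$ in place of $\Gu(S)$ and `strongly tame' in place of `tame'.
\end{theorem}

The semigroup in part (2) is described in Proposition~\ref{prop:structure}.
Theorem~\ref{them:nolist} shows that forbidden divisors cannot be replaced by any countable list of forbidden subsemigroups.

Lawson's theorem \cite{Law}, which completed work in \cite{LL}, is the case $\kappa=\aleph_{0}$ without meets.
It has since been extended to take account of finite join relations by Lawson and Vdovina \cite{LV} and Kudryavtseva \cite{K1}, and to restriction semigroups by Kudryavtseva \cite{K2}.
These results concern finite joins, and do not adjoin meets freely.
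Infinite joins are adjoined in \cite{LL,dC}, but the pseudogroups obtained there need not be Boolean.
For $\kappa<\infty$ the bare existence of a left adjoint is formal (compare \cite{W}), and our results concern its description.
For $\kappa=\infty$ existence is itself the issue.

We build on two older lines of work.
Cosets in inverse semigroups go back to Schein.
Leech \cite{Leech} used them to adjoin meets to inverse monoids, and their relation to filters is studied in \cite{LMS}.
Free extensions of Boolean algebras, and their representability, were studied by Yaqub \cite{Y}, and Day \cite{Day} proved that a Boolean algebra has a free complete extension precisely when it is superatomic.
Theorem~\ref{them:completion} is a non-commutative form of their results.
For scattered spaces of filters from the viewpoint of lattice theory, see Mislove \cite{M}.

We now fix conventions; \cite{Book} is our reference for inverse semigroups.
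Except in the definition of division, homomorphisms preserve zero.
They need not preserve identities, and Boolean algebras need not have a top.
We write $\dd(s)=s^{-1}s$ and $\rr(s)=ss^{-1}$, and $\E(S)$ for the idempotents of $S$.
A {\em Boolean groupoid} is an \'etale groupoid $G$ whose identity space $G_{o}$ is Hausdorff and has a basis of compact-open sets.
Its compact-open partial bisections form a Boolean inverse semigroup $\KB(G)$, which has meets if $G$ is Hausdorff.
Every Boolean inverse semigroup has the form $\KB(G)$ \cite{LL}.
The set $\mathsf{L}(G)$ of all partial bisections is complete, and its action on $G$ by left multiplication shows that it is concrete.
A space is {\em scattered} if each non-empty subset has an isolated point.

We shall use Lawson's theorem in the following form.
The identity space of $\Gu(S)$ is the set of proper filters of $\E(S)$, with the topology induced from $2^{\E(S)}$.

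\begin{theorem}[{\cite{Law}}]\label{them:lawson}
The natural embedding $S\to\KB(\Gu(S))$ is the $\aleph_{0}$-Booleanization of $S$.
\end{theorem}

If there is a largest idempotent beneath $a$, we denote it by $\fix(a)$.
This is Leech's fixed-point operator \cite{Leech}.

\begin{lemma}\label{lem:fix}
Let $T$ be a $\kappa$-Boolean inverse semigroup.
\begin{enumerate}
\item If $e$ is an idempotent and $e\leq a^{-1}b$, then $ae=be$.
\item $T$ has meets if and only if $\fix$ is everywhere defined, and then $\fix(a)=a\wedge\dd(a)$ and $a\wedge b=a\fix(a^{-1}b)$.
Thus a homomorphism preserves meets if and only if it preserves $\fix$.
\item If $u=\bigvee a_{i}x_{i}$ is a small join, where each $x_{i}$ is an idempotent and each $\fix(a_{i})$ exists, then $\fix(u)=\bigvee\fix(a_{i})x_{i}$.
\item If $T$ has meets, then $\fix$ is order-preserving and
$$\fix(a^{-1})=\fix(a),\quad \fix(a)\fix(b)\leq\fix(ab),\quad \fix(a^{-1}ba)=a^{-1}\fix(b)a.$$
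\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $ae=aa^{-1}be\leq be$. Since also $e\leq b^{-1}a$, the reverse inequality holds too.

(2) The idempotents beneath $a$ are the common lower bounds of $a$ and $\dd(a)$.
By (1), $a\fix(a^{-1}b)$ is a lower bound of $a$ and $b$.
If $c\leq a,b$ then $\dd(c)\leq a^{-1}b$, and so $c=a\dd(c)\leq a\fix(a^{-1}b)$.

(3) The right-hand side is an idempotent beneath $u$.
An idempotent $e\leq u$ is the join of the idempotents $e\dd(a_{i}x_{i})$, and the $i$th of these lies beneath both $a_{i}$ and $x_{i}$.

(4) Only the inequality $\fix(a^{-1}ba)\leq a^{-1}\fix(b)a$ is not immediate.
If $e\leq a^{-1}ba$ is an idempotent, then $e\leq\dd(a)$ and $aea^{-1}\leq b$.
Hence $e=a^{-1}(aea^{-1})a\leq a^{-1}\fix(b)a$.
\end{proof}

A {\em $\kappa$-subalgebra} of a $\kappa$-Boolean algebra is a subset closed under products, differences and small joins.

\begin{lemma}\label{lem:hull}
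Let $\theta\colon S\to T$ be a homomorphism, where $T$ is $\kappa$-Boolean, and let $R$ be the $\kappa$-subalgebra of $\E(T)$ generated by $\theta(\E(S))$.
The small compatible joins of elements $\theta(s)x$, with $s\in S$ and $x\in R$, form a $\kappa$-Boolean inverse subsemigroup whose set of idempotents is $R$.
A $\kappa$-morphism defined on it is determined by its values on $\theta(S)$.
\end{lemma}
\begin{proof}
The map $x\mapsto\theta(s)^{-1}x\theta(s)$ is a $\kappa$-morphism of $\E(T)$ taking $\theta(\E(S))$ into itself, so it takes $R$ into itself.
Closure under products and inverses now follows from
\begin{equation}\label{eq:product}
\theta(s)x\,\theta(t)y=\theta(st)\bigl(\theta(t)^{-1}x\theta(t)\bigr)y
\end{equation}
and $(\theta(s)x)^{-1}=\theta(s^{-1})(\theta(s)x\theta(s)^{-1})$.
Closure under small compatible joins follows from the regularity of $\kappa$.
We have $\dd(\bigvee\theta(s_{i})x_{i})=\bigvee\theta(\dd(s_{i}))x_{i}\in R$.
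Conversely, each $x\in R$ lies beneath a small join of idempotents $\theta(e_{i})$, and so $x=\bigvee\theta(e_{i})x$.
Finally, two $\kappa$-morphisms that agree on $\theta(S)$ agree on $R$, and hence everywhere.
\end{proof}

We call this subsemigroup the {\em $\kappa$-hull} of $\theta(S)$.
In particular, $\KB_{\kappa}(G)$ is the $\kappa$-hull of $\KB(G)$ in $\mathsf{L}(G)$.
The next lemma reduces the construction of $\kappa$-morphisms to a problem about idempotents.

\begin{lemma}[Extension]\label{lem:extension}
Let $\beta\colon S\to U$ and $\theta\colon S\to T$ be homomorphisms to $\kappa$-Boolean inverse semigroups.
Suppose that each element of $U$ is a small join of elements of $\beta(S)\E(U)$.
Let $\phi\colon\E(U)\to\E(T)$ be a $\kappa$-morphism such that, for all $e\in\E(S)$, $s\in S$ and $x\in\E(U)$:
\begin{enumerate}
\item[(a)] $\phi(\beta(e))=\theta(e)$ and $\phi(\beta(s)^{-1}x\beta(s))=\theta(s)^{-1}\phi(x)\theta(s)$;
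\item[(b)] $x\leq\beta(s)$ implies $\phi(x)\leq\theta(s)$.
\end{enumerate}
Then $\phi$ extends uniquely to a $\kappa$-morphism $\gamma\colon U\to T$ with $\gamma\beta=\theta$.
\end{lemma}
\begin{proof}
On the inverse subsemigroup $U_{0}=\beta(S)\E(U)$, put $\gamma(\beta(s)x)=\theta(s)\phi(x)$.
To see that this is well defined, let $v=\beta(s)x=\beta(t)y$ and put $z=\dd(v)$.
Then $z\leq\beta(s^{-1}t)$, so $\phi(z)\leq\theta(s)^{-1}\theta(t)$ by (b).
Since $z=\beta(\dd(s))x=\beta(\dd(t))y$, Lemma~\ref{lem:fix}(1) gives
$$\theta(s)\phi(x)=\theta(s)\phi(z)=\theta(t)\phi(z)=\theta(t)\phi(y).$$
By (a) and \eqref{eq:product}, $\gamma$ is a homomorphism on $U_{0}$, and $\dd(\gamma(v))=\phi(\dd(v))$.

If $u=\bigvee v_{i}$ is a small join of elements of $U_{0}$, then the $\gamma(v_{i})$ are compatible, and we put $\gamma(u)=\bigvee\gamma(v_{i})$.
For any $v\in U_{0}$ with $v\leq u$, we have $v\dd(v_{i})\leq v_{i}$, and so
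$$\gamma(v)=\gamma(v)\,\phi\Bigl(\bigvee\dd(v_{i})\Bigr)=\bigvee\gamma(v\dd(v_{i}))\leq\bigvee\gamma(v_{i}).$$
Thus $\gamma(u)$ is independent of the choice of the $v_{i}$.
By construction $\gamma$ extends $\phi$ and preserves small joins, and it is multiplicative by distributivity.
Both steps of its definition were forced.
\end{proof}

\section{Proof of Theorem~\ref{them:main}}

There are three stages.
In Sections~2.1 and 2.2 we adjoin meets and finite joins.
In Section~2.3 we adjoin infinite joins to an arbitrary Boolean inverse semigroup, and find that the outcome depends on whether its identity space is scattered.
In Section~2.4 we express that condition in terms of $S$.

\subsection{Construction}

For any inverse semigroup $S$, let $\Sub(S)$ be the set of subsets of $S$ that are closed under products, closed under inverses and closed upwards.
We allow the empty set.
This is a closed subspace of $2^{S}$, and so is compact.

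Now let $S$ have a zero, and put $X=\Sub(S)\setminus\{\varnothing,S\}$.
The sets
$$X_{s}=\{H\in\Sub(S)\colon s\in H,\ 0\notin H\}$$
are compact-open, and they generate the Boolean algebra of compact-open subsets of $X$.
For $H\in X_{\dd(s)}$, define
$$s\cdot H=\{t\in S\colon s^{-1}ts\in H\}.$$
This belongs to $X_{\rr(s)}$; it is closed under products because $(s^{-1}ts)(s^{-1}t's)\leq s^{-1}tt's$.
The expression $(st)\cdot H$ is defined exactly when $s\cdot(t\cdot H)$ is, and the two are then equal.
If $h\in H$ then $h\cdot H=H$, since $t\geq h(h^{-1}th)h^{-1}$.
The preimage of $X_{t}$ under $s$ is $X_{s^{-1}ts}$.
Thus $S$ acts on $X$ by partial homeomorphisms.

On the pairs $(s,H)$ with $H\in X_{\dd(s)}$, declare $(s,H)$ equivalent to $(t,H)$ when $s^{-1}t\in H$.
This is an equivalence relation, transitivity coming from $(s^{-1}t)(t^{-1}u)\leq s^{-1}u$.
The class $[s,H]$ corresponds to the coset $\{t\colon s^{-1}t\in H\}$, which is the upward closure of $sH$.
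If $s^{-1}t\in H$ then
$$s\cdot H=s\cdot(s^{-1}t\cdot H)=\rr(s)\cdot(t\cdot H)=t\cdot H.$$
We may therefore regard $[s,H]$ as an arrow from $H$ to $s\cdot H$.
Define
$$[s,t\cdot H]\,[t,H]=[st,H].$$
This is independent of representatives: if $s^{-1}s'\in t\cdot H$ and $t^{-1}t'\in H$, then
$$(st)^{-1}s't'\geq(t^{-1}s^{-1}s't)(t^{-1}t')\in H.$$
We obtain a groupoid, the {\em coset groupoid} $\Gc(S)$.
The inverse of $[s,H]$ is $[s^{-1},s\cdot H]$.
The arrow $[s,H]$ is an identity exactly when $s\in H$, and we then identify it with $H$.
For open $O\subseteq X_{\dd(s)}$, put $[s,O]=\{[s,H]\colon H\in O\}$, and let $W_{s}=[s,X_{\dd(s)}]$.

\begin{proposition}\label{prop:groupoid}
The sets $[s,O]$ are a basis for a topology making $\Gc(S)$ a Hausdorff Boolean groupoid with identity space $X$.
The map $s\mapsto W_{s}$ embeds $S$ in $\KB(\Gc(S))$, and $\fix(W_{s})=X_{s}$.
\end{proposition}
\begin{proof}
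We have
$$[s,O]\cap[t,O']=[s,O\cap O'\cap X_{s^{-1}t}].$$
So these sets form a basis, and $\dd$ maps $[s,O]$ homeomorphically onto $O$.
Inversion permutes the basic sets.
Each neighbourhood of $[st,H]$ contains one of the form $[st,O]=W_{s}[t,O]$, so multiplication is continuous.
Arrows with different domains can be separated, since $X$ is Hausdorff.
If $[s,H]\neq[t,H]$, then $O=(X_{\dd(s)}\cap X_{\dd(t)})\setminus X_{s^{-1}t}$ is an open neighbourhood of $H$, and $[s,O]$ is disjoint from $[t,O]$.

The definitions give $W_{s}W_{t}=W_{st}$, $W_{0}=\varnothing$ and $W_{s}\cap X=X_{s}$.
Suppose that $W_{s}\subseteq W_{t}$ with $s\neq0$, and take $H=\{u\colon u\geq\dd(s)\}\in X$.
Then $[s,H]=[t,H]$, so $\dd(s)\leq s^{-1}t$ and $s=s\dd(s)\leq ss^{-1}t\leq t$.
Hence the map is injective.
\end{proof}

\subsection{Universality}

Let $\theta\colon S\to T$ be a homomorphism to a Boolean inverse semigroup with meets.
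For each prime filter $P$ of $\E(T)$, put
$$H_{P}=\{s\in S\colon\fix(\theta(s))\in P\}.$$
By Lemma~\ref{lem:fix}(4), $H_{P}\in X\cup\{\varnothing\}$.

With Section~3.1 in mind, we work with an arbitrary closed invariant subset $Y$ of $X$.
The reduction $\Gc(S)|_{Y}$ is again a Hausdorff Boolean groupoid.
Let $\beta(s)$ be its intersection with $W_{s}$, and put $Y_{s}=X_{s}\cap Y=\fix(\beta(s))$.

\begin{proposition}\label{prop:meets}
Suppose that $H_{P}\in Y\cup\{\varnothing\}$ for every $P$.
Then there is a unique meet-preserving morphism $\gamma\colon\KB(\Gc(S)|_{Y})\to T$ with $\gamma\beta=\theta$.
In particular, $\KB(\Gc(S))$ is the $\aleph_{0}$-Booleanization of $S$ with meets.
\end{proposition}
\begin{proof}
We claim that for each compact-open $x\subseteq Y$ there is an idempotent $\phi(x)$ of $T$ such that
$$\phi(x)\in P\iff H_{P}\in x\qquad\text{for all }P.$$
For $x=Y_{s}$ we may take $\fix(\theta(s))$.
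The sets $x$ for which such an idempotent exists are closed under finite unions, intersections and differences, and this proves the claim.
Since prime filters separate idempotents, $\phi(x)$ is unique and $\phi$ is a morphism.

We check the hypotheses of Lemma~\ref{lem:extension}.
By compactness, each compact-open partial bisection is a finite union of sets $\beta(s)x$.
For an idempotent $e$, we have $\phi(\beta(e))=\phi(Y_{e})=\theta(e)$.
Both sides of the second equation in (a) are morphisms in $x$, so it is enough to take $x=Y_{t}$.
There it follows from $\beta(s)^{-1}Y_{t}\beta(s)=Y_{s^{-1}ts}$ and Lemma~\ref{lem:fix}(4).
If $x\subseteq\beta(s)$ then $x\subseteq Y_{s}$, so $\phi(x)\leq\fix(\theta(s))\leq\theta(s)$.
This is (b).

We obtain a morphism $\gamma$ with $\gamma\beta=\theta$ and $\gamma(\fix(\beta(s)))=\fix(\theta(s))$.
By parts (3) and (2) of Lemma~\ref{lem:fix}, it preserves meets.
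Any meet-preserving morphism $\gamma'$ with $\gamma'\beta=\theta$ sends $Y_{s}$ to $\fix(\theta(s))$.
It therefore extends $\phi$, and so equals $\gamma$.
\end{proof}

\subsection{Infinite joins}

In this subsection, $G$ is any Boolean groupoid and $A=\E(\KB(G))$ is the algebra of compact-open subsets of $G_{o}$.
A {\em $\kappa$-completion} of $\KB(G)$ is a morphism $\iota\colon\KB(G)\to U$, with $U$ $\kappa$-Boolean, through which every morphism to a $\kappa$-Boolean inverse semigroup factors by a unique $\kappa$-morphism.
For a {\em $\kappa$-completion with meets}, all the semigroups are to have meets and all the maps are to preserve them.

\begin{theorem}[Completion]\label{them:completion}
Let $G$ be a Boolean groupoid.
\begin{enumerate}
\item If $\kappa\leq\aleph_{1}$ or $G_{o}$ is scattered, then $\KB_{\kappa}(G)$ is the $\kappa$-completion of $\KB(G)$.
\item If $\aleph_{2}\leq\kappa<\infty$ and $G_{o}$ is not scattered, then $\KB(G)$ has a $\kappa$-completion, in which it embeds, but this is not concrete.
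\item If $G_{o}$ is not scattered, then $\KB(G)$ has no $\infty$-completion.
\end{enumerate}
If $G$ is Hausdorff, the same statements hold for completions with meets.
\end{theorem}

The proof uses four classical facts.
The first three can be found in \cite{Sik}; in (B1) and (B2), algebras without a top are dealt with by adjoining one.
\begin{enumerate}
\item[(B1)] Every Boolean algebra embeds in a complete one in such a way that all existing joins are preserved.
\item[(B2)] (Sikorski) A morphism from a subalgebra of a Boolean algebra to a complete Boolean algebra extends to the whole algebra.
\item[(B3)] (Loomis--Sikorski) A unital morphism from the clopen algebra of a compact Boolean space to a $\sigma$-complete Boolean algebra extends to an $\aleph_{1}$-morphism on the $\sigma$-field generated by the clopen sets.
\item[(B4)] (Solovay \cite{Sol}) For each infinite discrete space $\lambda$, the algebra $\RO(\lambda^{\omega})$ of regular open sets is generated, as a complete Boolean algebra, by countably many elements.
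\end{enumerate}

Let $R=\E(\KB_{\kappa}(G))$, the $\kappa$-subalgebra of the power set of $G_{o}$ generated by $A$.

\begin{lemma}\label{lem:cover}
If $x\in R$ is contained in an open set $O$, then $x$ is covered by a small family of members of $A$ contained in $O$.
\end{lemma}
\begin{proof}
By regularity, $x$ lies in the $\kappa$-subalgebra generated by some small subalgebra $A_{0}$ of $A$.
Let $p\in x$; then $p$ lies in some member of $A_{0}$.
The intersection of the members of $A_{0}$ containing $p$ consists of points that lie in exactly the same members of $A_{0}$ as $p$.
It is therefore contained in $x$, and so in $O$.
By compactness, some member of $A_{0}$ containing $p$ is contained in $O$.
\end{proof}

The next lemma belongs to the commutative theory \cite{Day,Y}.
We include a proof of the form that we need.

\begin{lemma}\label{lem:commutative}
Suppose that $\kappa\leq\aleph_{1}$ or that $G_{o}$ is scattered.
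Then each morphism $f$ from $A$ to a $\kappa$-Boolean algebra $B$ extends to a $\kappa$-morphism $R\to B$.
\end{lemma}
\begin{proof}
Embed $B$ in a complete algebra $C$ as in (B1).
It suffices to find an extension with values in $C$, since the preimage of $B$ is then a $\kappa$-subalgebra containing $A$.
If $\kappa=\aleph_{0}$ there is nothing to prove.
If $\kappa=\aleph_{1}$, extend $f$ to a unital morphism on the clopen algebra of the one-point compactification of $G_{o}$, and apply (B3).

Suppose that $G_{o}$ is scattered.
For $p\in G_{o}$, put $c_{p}=\bigwedge\{f(e)\colon p\in e\in A\}$.
These elements are pairwise orthogonal, so $x\mapsto\bigvee_{p\in x}c_{p}$ is an $\infty$-morphism on the power set of $G_{o}$.
We show that it extends $f$.

Let $e\in A$ and suppose that $c=f(e)\setminus\bigvee_{p\in e}c_{p}$ is non-zero.
Let $K$ be the set of points all of whose compact-open neighbourhoods $e'$ satisfy $f(e')c\neq0$.
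Then $K\subseteq e$.
By compactness, $f(e')c=0$ whenever $e'\in A$ misses $K$; in particular, $K\neq\varnothing$.
Choose $e'\in A$ meeting $K$ in a single point $p$.
If $p\in e''\in A$, then $e'\setminus e''$ misses $K$, and so $f(e')c\leq f(e'')$.
Thus $0\neq f(e')c\leq c_{p}$, contrary to the definition of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them:completion}(1)]
Let $\theta\colon\KB(G)\to T$ be a morphism, where $T$ is $\kappa$-Boolean.
By Lemma~\ref{lem:commutative}, its restriction to $A$ extends to a $\kappa$-morphism $\phi\colon R\to\E(T)$.
We apply Lemma~\ref{lem:extension}, with $\beta$ the inclusion of $\KB(G)$ in $\KB_{\kappa}(G)$.
Condition (a) holds for $x\in A$, and hence for $x\in R$, since both sides are $\kappa$-morphisms in $x$.
For (b), let $x\subseteq V$ with $x\in R$ and $V\in\KB(G)$.
By Lemma~\ref{lem:cover}, $x$ is covered by a small family of sets $e_{i}\in A$ contained in $V\cap G_{o}$.
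Then $\phi(x)\leq\bigvee\theta(e_{i})\leq\theta(V)$.
So $\theta$ extends to a $\kappa$-morphism $\gamma$, which is unique by Lemma~\ref{lem:hull}.

If $G$ is Hausdorff, then $\fix(V)=V\cap G_{o}\in A$ for each $V\in\KB(G)$.
By Lemma~\ref{lem:fix}, $\KB_{\kappa}(G)$ has meets, the inclusion preserves them, and $\gamma$ preserves them whenever $\theta$ does.
\end{proof}

For the other parts we need to know that every Boolean-valued point of $G_{o}$ is seen by a representation of the whole semigroup.
We use a Boolean-valued regular representation; compare the representations of pseudogroups on locales in \cite{Wr}.

\begin{lemma}\label{lem:regular}
Let $f\colon A\to C$ be a morphism to a complete Boolean algebra.
There are a complete Boolean inverse semigroup $M$, a morphism $\theta\colon\KB(G)\to M$ and an $\infty$-morphism $\rho\colon\E(M)\to C$ with the following properties.
\begin{enumerate}
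\item $\rho(\theta(e))=f(e)$ for all $e\in A$.
\item If $V\in\KB(G)$ and $f(e)=0$ for every $e\in A$ contained in $V$, then $\rho(\fix(\theta(V)))=0$.
\item If $G$ is Hausdorff, then $\theta$ preserves meets.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the open subspace of the Stone space of $C$ consisting of the ultrafilters that meet $f(A)$.
There is a continuous map $p\colon Z\to G_{o}$ with $p^{-1}(e)=\{z\colon f(e)\in z\}$ for all $e\in A$.
We identify $\RO(Z)$ with the principal ideal of $C$ generated by $\bigvee f(A)$, so that $p^{-1}(e)$ becomes $f(e)$.
Put
$$\Omega=\{(g,z)\in G\times Z\colon\dd(g)=p(z)\}.$$
Let $M$ be the Munn semigroup of all isomorphisms between principal ideals of $\RO(\Omega)$.
Compatible families of such isomorphisms glue, so $M$ is a complete Boolean inverse semigroup, with $\E(M)=\RO(\Omega)$.
Being complete, it has meets.

Left multiplication by $V\in\KB(G)$ in the first coordinate is a homeomorphism $\tau_{V}$ from the clopen set $\{(g,z)\colon\rr(g)\in\dd(V)\}$ onto the clopen set $\{(g,z)\colon\rr(g)\in\rr(V)\}$.
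It induces an element $\theta(V)$ of $M$, and $\theta$ is a morphism.
The set $\Omega_{0}=\Omega\cap(G_{o}\times Z)$ is open in $\Omega$ and homeomorphic to $Z$.
Intersection with $\Omega_{0}$ is therefore an $\infty$-morphism $\rho\colon\RO(\Omega)\to\RO(Z)\subseteq C$, and (1) holds.

Suppose that $O$ is an open subset of the domain of $\tau_{V}$ and that $\tau_{V}(O)\cap O=\varnothing$.
Then the regularizations of $O$ and $\tau_{V}(O)$ are disjoint, and $\theta(V)$ carries the first to the second.
Hence $\fix(\theta(V))$ misses $O$.

Under the hypothesis of (2), $p(Z)$ misses $V$.
We may then take $O$ to be the part of $\Omega_{0}$ in the domain of $\tau_{V}$, and (2) follows.

For (3), suppose first that $V\cap G_{o}=\varnothing$.
For any open partial bisection $V'$, we may take $O$ to be the set of points $(g,z)$ in the domain of $\tau_{V}$ with $g\in V'$.
These sets cover the domain, so $\fix(\theta(V))=0$.
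When $G$ is Hausdorff, an arbitrary $V$ is the join in $\KB(G)$ of $V\cap G_{o}$ and $V\setminus G_{o}$.
So $\fix(\theta(V))=\theta(V\cap G_{o})=\theta(\fix(V))$.
\end{proof}

We can now describe the $\kappa$-completion whether or not it is concrete.

\begin{proposition}\label{prop:structure}
Let $\kappa<\infty$.
Then $\KB(G)$ has a $\kappa$-completion $\iota\colon\KB(G)\to U$, and $\iota$ is injective.
Moreover:
\begin{enumerate}
\item $U$ is the $\kappa$-hull of the image of $\iota$.
\item $\E(U)$ is the free $\kappa$-Boolean extension of $A$: each morphism from $A$ to a $\kappa$-Boolean algebra extends along $\iota$ to a unique $\kappa$-morphism on $\E(U)$.
\item An idempotent $x$ lies beneath $\iota(V)$ if and only if $x\leq\bigvee\iota(e_{i})$ for some small family of sets $e_{i}\in A$ contained in $V$.
\item If $G$ is Hausdorff, then $\iota$ is also the $\kappa$-completion with meets.
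\end{enumerate}
\end{proposition}
\begin{proof}
The $\kappa$-hull of an image of $\KB(G)$ has at most $2^{|\KB(G)|+\kappa}$ elements.
So, up to isomorphism, there is only a set of morphisms from $\KB(G)$ whose codomain is the $\kappa$-hull of the image.
Let $\iota$ be the diagonal map into the product of these codomains, and let $U$ be the $\kappa$-hull of its image.
By Lemma~\ref{lem:hull}, this is a $\kappa$-completion satisfying (1).
The map $\iota$ is injective because the inclusion of $\KB(G)$ in $\mathsf{L}(G)$ factors through it.

Given a morphism $f$ from $A$ to a complete algebra $C$, take $\theta$ and $\rho$ from Lemma~\ref{lem:regular} and write $\theta=\gamma\iota$.
Then $\hat f=\rho\gamma\colon\E(U)\to C$ is a $\kappa$-morphism extending $f$.
Since $\iota(A)$ generates $\E(U)$, this and (B1) prove (2).

In (3), sufficiency is clear.
Let $x\leq\iota(V)$, and let $I$ be the ideal of members of $A$ contained in $V$.
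Choose a small subalgebra $A_{0}$ of $A$ such that $x$ is in the $\kappa$-subalgebra generated by $\iota(A_{0})$.
Put $y=\bigvee\iota(A_{0}\cap I)$ and $x'=x\setminus xy$.
Embed $\E(U)$ in a complete algebra $C$ as in (B1).
The morphism $e\mapsto\iota(e)x'$ from $A_{0}$ to $C$ vanishes on $A_{0}\cap I$.
Applying (B2) to $A_{0}/(A_{0}\cap I)\subseteq A/I$, we extend it to a morphism $f\colon A\to C$ vanishing on $I$.
Now $\hat f$ agrees with multiplication by $x'$ on $\iota(A_{0})$, and hence at $x$.
Since $\gamma(x)\leq\theta(V)$, Lemma~\ref{lem:regular}(2) gives
$$x'=\hat f(x)\leq\rho(\fix(\theta(V)))=0.$$
Thus $x\leq y$, as required.

If $G$ is Hausdorff, then (3) shows that $\fix(\iota(V))=\iota(V\cap G_{o})$.
By (1) and Lemma~\ref{lem:fix}, $U$ has meets, $\iota$ preserves them, and a $\kappa$-morphism $\gamma$ on $U$ preserves them whenever $\gamma\iota$ does.
This proves (4).
\end{proof}

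\begin{proof}[Proof of Theorem~\ref{them:completion}(2) and (3)]
Let $P\subseteq G_{o}$ be non-empty and have no isolated points.
Choose sets $e_{w}\in A$, indexed by the binary words, such that each $e_{w}$ meets $P$ and is the disjoint union of $e_{w0}$ and $e_{w1}$.
They generate a free Boolean algebra of countably infinite rank.
By (B2) and (B4), for each infinite $\lambda$ there is therefore a morphism $f\colon A\to C=\RO(\lambda^{\omega})$ whose image contains $1$ and generates $C$ as a complete algebra.

(3) Suppose that $U$ is an $\infty$-completion or, for $G$ Hausdorff, an $\infty$-completion with meets.
Take $\lambda>|U|$.
In either case, the morphism $\theta$ of Lemma~\ref{lem:regular} factors through $U$.
Composing with $\rho$ gives an $\infty$-morphism $\E(U)\to C$ whose image contains $f(A)$.
It is therefore surjective, which is impossible since $|C|\geq\lambda$.

(2) Let $U$ be as in Proposition~\ref{prop:structure} and take $\lambda=\omega_{1}$.
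The space $\omega_{1}^{\omega}$ has a basis of size $\aleph_{1}$, so every join in $C$ is the join of at most $\aleph_{1}$ of its terms.
Since $\kappa\geq\aleph_{2}$, the $\kappa$-morphism $\hat f\colon\E(U)\to C$ is surjective.
For $n<\omega$ and $\xi<\omega_{1}$, choose $a_{n\xi}$ with $\hat f(a_{n\xi})=\{h\colon h(n)=\xi\}$.
Put
$$a=\bigwedge_{\xi}\bigvee_{n}a_{n\xi}\qquad\text{and}\qquad b=\bigvee_{n}\bigvee_{\xi\neq\eta}a_{n\xi}a_{n\eta}.$$
Small non-empty meets of idempotents can be written using joins and differences, so they exist and are preserved by $\kappa$-morphisms.
We have $\hat f(a)=1$ and $\hat f(b)=0$, and so $a\nleq b$.
If $U$ were concrete, these idempotents would be sets, and there would be a point $p$ in $a$ but not in $b$.
Then $\{(n,\xi)\colon p\in a_{n\xi}\}$ would be a partial function from $\omega$ onto $\omega_{1}$, which is absurd.
\end{proof}

\subsection{Forbidden divisors}

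Removing finitely many points from a Hausdorff space does not affect whether it is scattered.
So the identity space of $\Gu(S)$ is scattered exactly when $\Sub(\E(S))$ is, and that of $\Gc(S)$ exactly when $\Sub(S)$ is.
We use two standard facts: a Hausdorff continuous image of a compact scattered Hausdorff space is scattered, and a compact metrizable space is scattered if and only if it is countable.

\begin{lemma}\label{lem:divide}
If $\Sub(S)$ is scattered and $D$ is a countable inverse semigroup dividing $S$, then $\Sub(D)$ is countable.
\end{lemma}
\begin{proof}
Let $\pi\colon S'\to D$ be a surjective homomorphism, where $S'$ is an inverse subsemigroup of $S$.
The continuous map $H\mapsto H\cap S'$ from $\Sub(S)$ to $\Sub(S')$ is onto, since each member of $\Sub(S')$ is the image of its upward closure in $S$.
Also, $H\mapsto\pi^{-1}(H)$ embeds $\Sub(D)$ in $\Sub(S')$.
So $\Sub(D)$ is scattered.
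\end{proof}

\begin{proposition}\label{prop:tame}
$S$ is tame if and only if $\Sub(\E(S))$ is scattered.
\end{proposition}
\begin{proof}
Put $E=\E(S)$.
A semilattice that divides $S$ divides $E$, and both $\mathbb{Q}$ and $\E(P_{2})$ have uncountably many filters.
So one direction follows from Lemma~\ref{lem:divide}.

Conversely, let $P\subseteq\Sub(E)$ be non-empty, closed and without isolated points.
Write $P_{e}=\{F\in P\colon e\in F\}$, so that $P_{ef}=P_{e}\cap P_{f}$.
There are two cases.

Suppose that some non-empty clopen subset of $P$ is a chain under inclusion.
We may assume that it is $P$ itself.
The sets $P_{e}$ are then up-sets of a chain, so they too form a chain.
This has more than one member, since its members separate the points of the infinite set $P$.
If $P_{e}\subsetneq P_{f}$, then the open set $P_{f}\setminus P_{e}$ contains two points $F\subsetneq F'$, and any $g\in F'\setminus F$ satisfies $P_{e}\subsetneq P_{g}\subsetneq P_{f}$.
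Thus $E$ maps onto a densely ordered chain with more than one element, and $\mathbb{Q}$ divides $E$.

Otherwise, each non-empty clopen subset of $P$ contains two incomparable members.
We define idempotents $e_{w}$ and non-empty clopen sets $O_{w}\subseteq P_{e_{w}}$ for all binary words $w$.
For the empty word, take any $e$ with $P_{e}\neq\varnothing$, together with the set $P_{e}$.
Given $e_{w}$ and $O_{w}$, choose incomparable $F_{0},F_{1}\in O_{w}$ and elements $a_{i}\in F_{i}\setminus F_{1-i}$, and put
$$e_{wi}=e_{w}a_{i},\qquad O_{wi}=(O_{w}\cap P_{a_{i}})\setminus P_{a_{1-i}}.$$
For each $z\in\{0,1\}^{\omega}$, compactness gives some $F_{z}$ lying in $O_{w}$ for all prefixes $w$ of $z$.
By construction, $e_{w}\in F_{z}$ if and only if $w$ is a prefix of $z$.
The homomorphism $e\mapsto\{z\colon e\in F_{z}\}$ therefore sends $e_{w}$ to $w\{0,1\}^{\omega}$.
It maps the subsemilattice generated by the $e_{w}$ onto $\E(P_{2})$.
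\end{proof}

\begin{proposition}\label{prop:strong}
$S$ is strongly tame if and only if $\Sub(S)$ is scattered.
\end{proposition}
\begin{proof}
If $\Sub(S)$ is scattered, then Lemma~\ref{lem:divide} excludes all the forbidden divisors.

For the converse, suppose that $S$ is tame and that $P\subseteq\Sub(S)$ is non-empty, closed and without isolated points.
We must find a forbidden group.
By Proposition~\ref{prop:tame}, the image of $P$ under the continuous map $H\mapsto H\cap\E(S)$ has an isolated point $F$.
Replacing $P$ by a clopen subset, we may assume that $H\cap\E(S)=F$ for all $H\in P$.

Let $S'$ be the inverse subsemigroup generated by $\bigcup P$.
Each $h\in\bigcup P$ satisfies $\dd(h)\in F$ and $h^{-1}Fh\subseteq F$, and it follows that $\E(S')=F$.
Let $\pi\colon S'\to\Gamma$ be the maximum group image, so that $\pi(s)=\pi(t)$ exactly when $se=te$ for some $e\in F$.
If $h\in H\in P$ and $\pi(s)=\pi(h)$, then $s\geq se=he\in H$ for such an $e$.
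Thus $H=\pi^{-1}(\pi(H))$.

Since $P$ has no isolated points, we can choose non-empty clopen sets $O_{w}\subseteq P$ and elements $s_{w}\in S'$ with
$$O_{w0}=\{H\in O_{w}\colon s_{w}\notin H\},\qquad O_{w1}=\{H\in O_{w}\colon s_{w}\in H\}.$$
For $z\in\{0,1\}^{\omega}$, choose $H_{z}$ lying in $O_{w}$ for all prefixes $w$ of $z$.
The elements $\pi(s_{w})$ generate a countable group $\Gamma_{0}$ that divides $S$, and its subgroups $\pi(H_{z})\cap\Gamma_{0}$ are pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them:main}]
By Theorem~\ref{them:lawson}, the homomorphisms from $S$ to a Boolean inverse semigroup $T$ correspond, naturally in $T$, to the morphisms $\KB(\Gu(S))\to T$.
So a $\kappa$-Booleanization of $S$ is the same thing as a $\kappa$-completion of $\KB(\Gu(S))$.
Now apply Theorem~\ref{them:completion} and Proposition~\ref{prop:tame}.

Likewise, by Proposition~\ref{prop:meets}, a $\kappa$-Booleanization of $S$ with meets is the same thing as a $\kappa$-completion of $\KB(\Gc(S))$ with meets.
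By Proposition~\ref{prop:groupoid}, $\Gc(S)$ is Hausdorff and $S$ embeds in $\KB(\Gc(S))$.
Now apply Theorem~\ref{them:completion} and Proposition~\ref{prop:strong}.
\end{proof}

\section{Applications and examples}

\subsection{Imposing relations}

Let $\mathcal{J}$ be a set of finite tuples $(e;e_{1},\ldots,e_{n})$ of idempotents of $S$, with each $e_{i}\leq e$, that is closed under conjugation by elements of $S$.
A homomorphism $\theta$ {\em respects} $\mathcal{J}$ if $\theta(e)=\bigvee\theta(e_{i})$ for each such tuple.
Relations of this kind are treated, without meets, in \cite{LV,K1}.
Let $Y$ be the set of $H\in X$ such that, for each tuple, $e\in H$ implies $e_{i}\in H$ for some $i$.
This set is closed and invariant.

\begin{theorem}\label{them:relations}
The map $\beta\colon S\to\KB(\Gc(S)|_{Y})$ respects $\mathcal{J}$.
Every homomorphism from $S$ to a Boolean inverse semigroup with meets that respects $\mathcal{J}$ factors through $\beta$ by a unique meet-preserving morphism.
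The corresponding universal complete Boolean inverse semigroup exists if and only if $Y$ is scattered, and it is then $\mathsf{L}(\Gc(S)|_{Y})$.
\end{theorem}
\begin{proof}
The first assertion says that $Y_{e}=\bigcup Y_{e_{i}}$, which holds by the definition of $Y$.
If $\theta$ respects $\mathcal{J}$, then $H_{P}\in Y\cup\{\varnothing\}$ for each prime filter $P$.
Apply Proposition~\ref{prop:meets}, and then Theorem~\ref{them:completion}.
\end{proof}

Take $S$ to be Boolean and $\mathcal{J}$ to consist of all finite joins of idempotents.
Theorem~\ref{them:relations} then describes the left adjoint of the functor that forgets meets in Boolean inverse semigroups.
Dually, it attaches a universal Hausdorff Boolean groupoid to each Boolean groupoid.
Timmermann \cite{T} has a related way of making a groupoid Hausdorff, by taking its closure in the Fell topology.

\subsection{Groups, polycyclic monoids and free objects}

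We write $S^{0}$ for $S$ with a zero adjoined.

\begin{example}{\em
Let $\Gamma$ be a group.
Then $\Gamma^{0}$ is its own $\kappa$-Booleanization for every $\kappa$.
With meets, the identity space is instead the Chabauty space of all subgroups of $\Gamma$, and the arrows are all the cosets.
For countable $\Gamma$, a complete Booleanization with meets exists exactly when $\Gamma$ has countably many subgroups.
For $\Gamma=\mathbb{Z}$, it is $\mathbb{Z}^{0}\times\prod_{n\geq1}(\mathbb{Z}/n\mathbb{Z})^{0}$.}
\end{example}

\begin{example}{\em
For $n\geq2$, the polycyclic monoid $P_{n}$ contains $\E(P_{2})$, and so is not tame.
Its $\aleph_{0}$-Booleanization is the Cuntz--Toeplitz monoid of \cite{Law}.
Its $\aleph_{1}$-Booleanization consists of the Borel partial bisections of $\Gu(P_{n})$.
Its $\aleph_{2}$-Booleanization is not concrete, and it has no complete Booleanization.}
\end{example}

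By the theorem of Gaifman and Hales (see \cite{Sol}), free complete Boolean algebras exist only on finite sets.
In the non-commutative setting, two generators are already too many.

\begin{proposition}
The free complete Boolean inverse semigroup on a set exists if and only if the set has at most one element.
The same holds with meets.
\end{proposition}
\begin{proof}
The object in question is the complete Booleanization of $F^{0}$, where $F$ is the free inverse semigroup on the set.
With two or more generators, $F$ maps onto $P_{2}$, and so $F^{0}$ is not tame.
The empty set presents no difficulty.

With one generator, the idempotents of $F$ are the finite intervals of $\mathbb{Z}$ that properly contain $\{0\}$, multiplied by union.
The filters correspond to the possibly infinite intervals of this kind, so there are countably many, and $F^{0}$ is tame.
Since $F$ is $E$-unitary with maximum group image $\mathbb{Z}$, the maximum group image of each inverse subsemigroup of $F$ embeds in $\mathbb{Z}$.
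Every group dividing $F^{0}$ is therefore cyclic, and $F^{0}$ is strongly tame.
\end{proof}

\subsection{Divisors cannot be replaced by subsemigroups}

Tameness passes to inverse subsemigroups, so one might hope to characterize it by a short list of forbidden subsemigroups.
This is impossible.

\begin{theorem}\label{them:nolist}
There is no countable set $\mathcal{X}$ of inverse semigroups such that an inverse semigroup with zero has a complete Booleanization if and only if no member of $\mathcal{X}$ embeds in it.
The same holds with meets.
\end{theorem}

A sequence in a semilattice is {\em independent} if no term lies above a product of other terms.
If a countable semilattice has no infinite independent sequence, then its finite independent sequences form a countable well-founded tree.
We call the rank of this tree, a countable ordinal, the {\em rank} of the semilattice.

Fix a countably infinite ordinal $\alpha$.
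Order $\Lambda=\alpha\times\mathbb{N}$ lexicographically and fix a bijection $\nu\colon\Lambda\to\mathbb{N}$.
Call a set $\{n_{1}<\cdots<n_{k}\}$ of natural numbers {\em thin} if there are $\lambda_{1}>\cdots>\lambda_{k}$ in $\Lambda$ with $\nu(\lambda_{i})\leq n_{i}$ for all $i$.
The empty set is thin and infinite sets are not.
This is a variant of the Schreier families of \cite{AA}.
Subsets of thin sets are thin.
Since $\Lambda$ is well-ordered, K\"onig's lemma shows that each infinite set has a finite subset that is not thin.

By a {\em binary tree} we mean a non-empty prefix-closed set $A$ of binary words.
Put $\br(A)=\{|w|\colon w0,w1\in A\}$, and let $\Sigma_{k}$ be the set of words of length at most $k$.
Call $A$ {\em saturated} if $\Sigma_{k}\subseteq A$ whenever $\br(A)\cap[k,\infty)$ is not thin.
Intersections of saturated trees are saturated.
Directly from the definition,
\begin{equation}\label{eq:saturated}
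\text{if $\br(A)\cap[m,\infty)$ is thin, then $A\cup\Sigma_{m}$ is saturated.}
\end{equation}
In particular, each $\Sigma_{m}$ is saturated.
The finite saturated trees therefore form a countable semilattice $E_{\alpha}$, in which $AB$ is the least saturated tree containing $A\cup B$.
Its natural order is reverse inclusion.

\begin{lemma}\label{lem:rank}
\mbox{}
\begin{enumerate}
\item $E_{\alpha}$ has uncountably many filters.
\item $E_{\alpha}$ has no infinite independent sequence.
\item Each subsemilattice $D$ of $E_{\alpha}$ with uncountably many filters has rank at least $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each infinite word, the finite trees made up of its prefixes form a filter.

(2) Let $A_{0},A_{1},\ldots$ be a sequence in $E_{\alpha}$, and put $A=\bigcup_{i\geq1}A_{i}$.
Choose $k$ with $A_{0}\subseteq\Sigma_{k}$.
If $\br(A)$ is infinite, then $\br(A_{1}\cup\cdots\cup A_{n})\cap[k,\infty)$ is not thin for some $n$, and so $A_{0}\subseteq A_{1}\cdots A_{n}$.
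If $\br(A)$ is finite, then $A$ is a finite union of paths, and Dickson's lemma gives $A_{i}\subseteq A_{j}$ for some $1\leq i<j$.
In neither case is the sequence independent.

(3) A filter of $D$ is directed under inclusion, and so is determined by its union, which is a binary tree.
If this union branches at infinitely many levels then, as in (2), it contains every word.
Hence there are a number $m$ and an uncountable family $\mathcal{T}$ of such unions that branch only at levels below $m$.
Let $T\in\mathcal{T}$ be a condensation point of $\mathcal{T}$ in the product topology.
Being a finite union of paths, $T$ has only countably many subtrees.
So for each $n$ there is a member of $\mathcal{T}$ that agrees with $T$ on $\Sigma_{n}$ but is not contained in $T$.

We can therefore choose, recursively, numbers $m=m_{1}<m_{2}<\cdots$ and elements $A_{i}\in D$ with the following properties.
Each $A_{i}$ is contained in a member of $\mathcal{T}$, and $A_{i}\setminus T$ is a non-empty set of words whose lengths lie in $(m_{i},m_{i+1}]$.
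Put $B_{i}=\br(T\cup A_{i})\cap[m,\infty)$.
Then $B_{i}\subseteq[m_{i},m_{i+1})$.
Above each word of length $m$, both $T$ and $A_{i}$ are chains, so $|B_{i}|\leq2^{m}$.
For a finite set $I$ of indices, the tree $T_{I}=T\cup\bigcup_{i\in I}A_{i}$ satisfies
$$\br(T_{I})\cap[m,\infty)=\bigcup_{i\in I}B_{i}.$$
Suppose that this set is thin, and let $i\in I$.
By \eqref{eq:saturated}, $T_{I\setminus\{i\}}\cup\Sigma_{m}$ is saturated.
It contains $A_{j}$ for every other $j\in I$, but it does not contain $A_{i}$.
So $(A_{i})_{i\in I}$ is independent.

Given ordinals $\alpha>\eta_{1}>\cdots>\eta_{k}$, put $i_{0}=0$ and let $i_{j}$ be the least index greater than $i_{j-1}$ such that $\nu(\eta_{j},l)\leq m_{i_{j}}$ for all $l<2^{m}$.
Label the elements of $B_{i_{j}}$, in increasing order, by $(\eta_{j},2^{m}-1),(\eta_{j},2^{m}-2),\ldots$.
This labelling shows that $B_{i_{1}}\cup\cdots\cup B_{i_{k}}$ is thin.
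We have therefore mapped the finite decreasing sequences in $\alpha$ to independent sequences $(A_{i_{1}},\ldots,A_{i_{k}})$ in $D$, preserving proper extension.
Since the decreasing sequences form a tree of rank $\alpha$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{them:nolist}]
By Theorem~\ref{them:main} and Propositions~\ref{prop:tame} and \ref{prop:strong}, a countable semilattice with zero has a complete Booleanization, with or without meets, exactly when it has countably many filters.

Suppose that $\mathcal{X}$ exists, and let $\alpha$ be a countably infinite ordinal.
By Lemma~\ref{lem:rank}(1), some $D\in\mathcal{X}$ embeds in $E_{\alpha}^{0}$; we regard it as a subsemilattice.
Since $D$ embeds in $D^{0}$, the latter has no complete Booleanization.
So $D$ has uncountably many filters, and the same is then true of $D\cap E_{\alpha}$.
By parts (2) and (3) of Lemma~\ref{lem:rank}, the rank of $D$ is defined and is at least $\alpha$.
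The ranks of the countably many members of $\mathcal{X}$ obtained in this way are thus countable ordinals unbounded in $\omega_{1}$, a contradiction.
\end{proof}

\end{document}
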